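\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\met}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence of the Average Stack-Sorting Depth]{A Short Proof of Convergence for the Average Stack-Sorting Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D_n$ be the mean stack-sorting depth of a permutation of length $n$. Zhang recently proved West's conjecture that $\D_n/n$ converges, using a hook length formula for stack-sorting tableaux and a reduction due to Defant. We give a short, self-contained proof that needs neither. It consists of averaging one inequality, which compares a permutation with the subword formed by its $m$ greatest entries.
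\end{abstract}

\maketitle

\section{Introduction}

The stack-sorting map $s$, defined by West \cite{west} in 1990, passes a permutation $\pi$ through a stack as follows. The entries of $\pi$ are pushed in order from left to right. Before each push, all entries of the stack that are smaller than the incoming entry are popped, and after the last push the stack is emptied. The entries, in the order in which they are popped, form $s(\pi)$. For example, $s(3241)=2314$. After $t$ passes the $t$ greatest entries are in their final places, so $n-1$ passes sort any permutation of length $n$. The least $t\ge0$ for which $s^t(\pi)$ is increasing is the \emph{stack-sorting depth} $\met{\pi}$.

West conjectured that the average
\[\D_n:=\frac1{n!}\sum_{\pi\in S_n}\met{\pi}\]
is asymptotic to a constant multiple of $n$, and he proved that $\liminf \D_n/n\ge0.23$. Defant \cite{defant} later confined the limit points of $\D_n/n$ to the interval between the Golomb--Dickman constant $\lambda\approx0.62433$ and $\frac35(7-8\ln2)\approx0.87289$. In 2026, Zhang \cite{zhang} settled the conjecture.

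\begin{theorem}[Zhang]\label{thm:main}
The sequence $\D_n/n$ converges as $n\to\infty$.
\end{theorem}

Both Defant and Zhang work with the permutation $\pi0$ obtained by appending $0$ to $\pi$, and with the average
\[\D'_n:=\frac1{n!}\sum_{\pi\in S_n}\met{\pi0}.\]
Zhang's argument also shows that these numbers approximate the limit from below.

\begin{corollary}[Zhang]\label{cor:lb}
The sequence $\D'_n/(n+1)$ is nondecreasing and has the same limit as $\D_n/n$.
\end{corollary}

The proof in \cite{zhang} has three parts. The stack-sorting tableaux and hook length formula of \cite{zhangenum} express $\D'_n$ as a sum over compositions. A recursion on the corners of composition diagrams then gives monotonicity. Finally, Defant's estimate $\D'_n-\D_n=o(n)$ \cite[Proposition~2.9]{defant} transfers the convergence to $\D_n$.

We replace all three parts with a direct proof that, for $1\le m\le n$,
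\begin{equation}\label{eq:main}
\D_n\ \ge\ \frac{n+1}{m+1}\,\D'_m-m\sum_{k=1}^n\frac1k.
\end{equation}
Since $\D'_m\ge\D_m$, Theorem~\ref{thm:main} follows by letting first $n$ and then $m$ tend to infinity, as in the proof of Fekete's lemma. The role of the ratio $\D'_m/(m+1)$ was discovered by Zhang. The ideas of deleting the smallest entries, and of letting a small entry near the right end stand in for $0$, come from \cite{defant}. The new ingredient is Lemma~\ref{lem:key}.

\section{Preliminaries}\label{sec:prelim}

We need four elementary facts about $s$. They go back to West and Defant, and we prove each of them from the definition.

\subsection*{Basic notation}

A \emph{permutation} is a word of distinct integers, and $S_n$ is the set of permutations of $[n]=\{1,\dots,n\}$. An entry \emph{precedes} another if it lies anywhere to its left, and \emph{subwords} need not be consecutive. The depth of a permutation depends only on the relative order of its entries.

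\subsection*{The order of two entries}

\begin{lemma}[West {\cite[Lemma~4.2.2]{west}}]\label{lem:pair}
Let $a<b$ be entries of $\pi$. Then $b$ precedes $a$ in $s(\pi)$ if and only if $b\,c\,a$ is a subword of $\pi$ for some $c>b$.
\end{lemma}

\begin{proof}
If $a$ precedes $b$ in $\pi$, then $a$ is popped before $b$ is pushed. If $b$ precedes $a$ in $\pi$, then $b$ is output first exactly when it is popped before $a$ is pushed, that is, when an entry greater than $b$ arrives between them.
\end{proof}

The next lemma slightly extends \cite[Lemma~2.1]{defant}.

\begin{lemma}\label{lem:sub}
Let $\rho$ be a subword of $\pi$ consisting of the $m$ greatest entries and at most one other entry. Then $s^t(\rho)$ is a subword of $s^t(\pi)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If $a<b$ are entries of $\rho$, then every entry $c>b$ of $\pi$ belongs to $\rho$. By Lemma~\ref{lem:pair}, $a$ and $b$ therefore appear in the same order in $s(\rho)$ as in $s(\pi)$. Now iterate.
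\end{proof}

In particular, $\met{\rho}\le\met{\rho0}$ for all $\rho\in S_m$, so $\D_m\le\D'_m$.

\subsection*{Obstructions to sorting}

\begin{lemma}[Defant {\cite[Lemma~2.4]{defant}}]\label{lem:last}
Suppose that $\rho$ ends in its least entry $z$. If $s^t(\rho)$ is not increasing, then it does not begin with $z$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that any entry preceding a smaller entry in $s^t(\rho)$ also precedes $z$. This is clear for $t=0$. If $b$ precedes $a<b$ in $s^{t+1}(\rho)$, then $s^t(\rho)$ has a subword $b\,c\,a$ with $c>b$. By the induction hypothesis applied to $c$, it also has the subword $b\,c\,z$. Hence $b$ precedes $z$ in $s^{t+1}(\rho)$ by Lemma~\ref{lem:pair}.
\end{proof}

The last fact is a special case of West's bound for uninterrupted forbidden patterns \cite[Theorem~4.2.14]{west}; see also \cite[Section~2]{cds}.

\begin{lemma}\label{lem:prefix}
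Let $A$ be a prefix of $\pi$ that ends in the greatest entry of $A$, and let $z$ be an entry of $\pi$ outside $A$. If $k$ entries of $A$ exceed $z$, then $\met{\pi}\ge k$.
\end{lemma}

\begin{proof}
This is clear for $k\le1$. For $k\ge2$, write $A=A'b$. The stack is emptied before $b$ is pushed, so $s(\pi)$ begins with $s(A')$. This prefix ends in its greatest entry, omits $z$, and has $k-1$ entries exceeding $z$. By induction, $\met{\pi}=1+\met{s(\pi)}\ge k$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

Fix $m\ge1$, and let $\pi$ be a permutation of length at least $m$. Call its $m$ greatest entries \emph{large} and its other entries \emph{small}. Let $\sigma\in S_m$ be the relative order of the large entries, and set
\[d:=\met{\sigma0},\qquad p:=\text{the position in $\pi$ of the $d$th large entry from the left}.\]
This makes sense because $1\le d\le m$. The following lemma turns the position $p$ into a lower bound for the depth of $\pi$.

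\begin{lemma}\label{lem:key}
Suppose that an entry $z$ of $\pi$ lies to the right of all large entries, and let $r$ be the number of entries less than $z$. Then $\met{\pi}\ge p-r$.
\end{lemma}

\begin{proof}
Let $\tau:=s^{d-1}(\pi)$, and let $A$ be the prefix of $\tau$ ending at the first large entry. Thus $A$ ends in its greatest entry.

First, we claim that $|A|\ge p-d+1$. Suppose that a small entry $x$ has large entries to its left. By Lemma~\ref{lem:pair}, one pass moves the nearest of them to the right of $x$, and it moves no large entry from the right of $x$ to its left. Each of the $p-d$ small entries in the first $p$ positions of $\pi$ starts with at most $d-1$ large entries to its left, so it has none in $\tau$. These entries all lie in $A$, as does one large entry, and the claim follows.

Second, we claim that $z$ lies outside $A$. Let $\rho$ be the subword of $\pi$ formed by the large entries and $z$. It has the relative order of $\sigma0$, so $s^{d-1}(\rho)$ is not increasing. By Lemma~\ref{lem:last}, some large entry precedes $z$ in $s^{d-1}(\rho)$, and by Lemma~\ref{lem:sub} the same is true in $\tau$. This proves the claim, and it also shows that $\tau$ is not increasing.

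At least $|A|-r$ entries of $A$ exceed $z$, so Lemma~\ref{lem:prefix} gives
\[\met{\pi}=d-1+\met{\tau}\ge d-1+|A|-r\ge p-r.\qedhere\]
\end{proof}

\begin{example}
Take $m=3$ and $\pi=3\,\mathbf{7}\,2\,4\,\mathbf{8}\,\mathbf{6}\,5\,1$, with the large entries in bold, and let $z=1$. Then $d=\met{2310}=2$, $p=5$, and $r=0$. One pass gives $\tau=3\,2\,4\,\mathbf{7}\,1\,5\,\mathbf{6}\,\mathbf{8}$, whose prefix $A=3247$ forces four more passes. In this case $\met{\pi}=5$, so the bound is attained.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge m$, and choose $\pi\in S_n$ uniformly at random. Then $\sigma$ is uniform in $S_m$, so $\E[d]=\D'_m$. Given $\sigma$, each of the $n-m$ small entries is equally likely to lie in any of the $m+1$ gaps determined by the large entries. Exactly $d$ of these gaps precede the $d$th large entry, so
\begin{equation}\label{eq:p}
\E[p]=\E\left[d+(n-m)\frac{d}{m+1}\right]=\frac{n+1}{m+1}\,\D'_m.
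\end{equation}

Let $r\in\{0,\dots,n\}$ be maximal such that none of $1,\dots,r$ lies to the right of the last large entry. Then
\begin{equation}\label{eq:pointwise}
\met{\pi}\ge p-r.
\end{equation}
Indeed, this is trivial if $r=n$, and otherwise it is Lemma~\ref{lem:key} with $z=r+1$. For $k\in[n]$, we have $r\ge k$ exactly when the rightmost member of the set $[k]\cup\{\text{large entries}\}$ is large. This set has at least $k$ members, of which $m$ are large, so $\mathbb{P}(r\ge k)\le m/k$. Thus $\E[r]\le m\sum_{k=1}^n1/k$, and taking expectations in \eqref{eq:pointwise} proves \eqref{eq:main}.

Dividing \eqref{eq:main} by $n$ and letting $n\to\infty$ with $m$ fixed, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{\D_n}{n}\ \ge\ \frac{\D'_m}{m+1}\ \ge\ \frac{\D_m}{m+1}.
\end{equation}
Letting $m\to\infty$ gives $\liminf\D_n/n\ge\limsup\D_m/m$. Since $0\le\D_n/n\le1$, the sequence converges.
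\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
For $\pi\in S_n$ and $m\le n$, Lemma~\ref{lem:key} applied to $\pi0$ with $z=0$ gives $\met{\pi0}\ge p$. Hence $\D'_n/(n+1)\ge\D'_m/(m+1)$ by \eqref{eq:p}. By \eqref{eq:liminf}, the ratio $\D'_m/(m+1)$ lies between $\D_m/(m+1)$ and $\lim\D_n/n$, so it tends to this limit.
\end{proof}

\begin{remark}\label{rem:law}
Because \eqref{eq:pointwise} holds for every permutation, it also shows that $\met{\pi}/n$ has a limiting distribution. Let $U_1,U_2,\dots$ be independent uniform points of $(0,1)$. Define a uniformly random $\pi_n\in S_n$ by placing $n+1-i$ at $U_i$ for each $i\in[n]$ and reading from left to right. The large entries of $\pi_n$ have relative order $\pi_m$. Let $V_m$ be the $\met{\pi_m0}$th smallest of $U_1,\dots,U_m$.

By the Glivenko--Cantelli theorem, the empirical distribution functions of the $U_i$ almost surely converge uniformly to the identity on $[0,1]$. Assume that they do, fix $m$, and let $n\to\infty$. Then $p/n\to V_m$. Also $r/n\to0$, because the indices $i$ with $U_i>\max(U_1,\dots,U_m)$ have positive density, and for large $n$ the last of them in $[n]$ is $n-r$. Thus $\liminf\met{\pi_n}/n\ge V_m$ for every $m$. Uniform convergence also gives $V_m=\met{\pi_m0}/m+o(1)\ge\met{\pi_m}/m+o(1)$ as $m\to\infty$. Therefore $\met{\pi_n}/n$ converges almost surely.
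\end{remark}

\section{Future directions}\label{sec:future}

Our argument does not identify the limit of $\D_n/n$. Zhang's computation of $\D'_{37}$ in \cite{zhang} and Defant's upper bound place it between $0.724$ and $0.873$. One approach to its exact value would be to find the limiting distribution in Remark~\ref{rem:law}, whose mean it is.

Two questions from \cite{zhang} also lie beyond the present proof: how quickly $\D'_n/(n+1)$ converges, and whether the differences $\D'_n-\D'_{n-1}$ are monotone. An upper bound for $\met{\pi0}-p$ on average, complementing Lemma~\ref{lem:key}, would bear directly on the first.

\begin{thebibliography}{9}

\bibitem{cds}
A.~Claesson, M.~Dukes, and E.~Steingr\'imsson.
\newblock Permutations sortable by $n-4$ passes through a stack.
\newblock arXiv:0812.0143, 2008.

\bibitem{defant}
C.~Defant.
\newblock Fertility monotonicity and average complexity of the stack-sorting map.
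\newblock \emph{European J. Combin.}, 93:103276, 2021. arXiv:2003.05935.

\bibitem{west}
J.~West.
\newblock \emph{Permutations with forbidden subsequences, and stack-sortable permutations}.
\newblock PhD thesis, Massachusetts Institute of Technology, 1990.

\bibitem{zhang}
J.~Zhang.
\newblock Asymptotics of the average stack-sorting depth.
\newblock arXiv:2606.24110, 2026.

\bibitem{zhangenum}
J.~Zhang.
\newblock Polynomial time enumeration of $t$-stack-sortable permutations ending in their least entry.
\newblock arXiv:2604.10779, 2026.

\end{thebibliography}

\end{document}
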